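\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\FLs}{(-\Delta)^s}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Short Proof of the Limiting Absorption Principle and the Radiation Condition for the Fractional Helmholtz Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the equation $\FLs u-k^{2s}u=f$ in $\R^n$, with $0<s<1$ and $k>0$. For $n=1,2,3$, Zilberberg, Cakoni and Vogelius showed that a radiation condition of Sommerfeld type selects exactly one solution. This solution is given both by limiting absorption and by convolution with the outgoing fundamental solution. Their theorem covers compactly supported sources for all $s$, and weighted sources for $s\ge 1/2$. We give a short proof that works in every dimension. Once the Helmholtz pole is subtracted, the symbol of the resolvent is a bounded holomorphic function of $|\xi|$ in a sector. Plancherel's theorem then reduces the weighted theory to that of the Laplacian, and the mean value property gives the decay of the kernel. We need no contour deformation, no integral formula for fractional powers and no pseudodifferential estimate. We also recover the unique solvability of the scattering problem for an inhomogeneous medium outside a discrete set of frequencies.
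\end{abstract}

\section{Introduction}
The fractional Laplacian $\FLs$, $0<s<1$, is the Fourier multiplier with symbol $|\xi|^{2s}$. It enters models of waves in media with a nonlocal response, and the case $s=1/2$ appears in quantum optics \cite{HKSW}. Inverse problems for this operator have been studied on bounded domains \cite{GSU} and, more recently, with scattering data \cite{DGM,QXZ2}. To define such data one has to solve an equation in the whole space, and to single out one solution by its behavior at infinity.

The basic equation is
\begin{equation}\label{eq}
\FLs u-k^{2s}u=f\quad\text{in }\R^n,\qquad k>0 .
\end{equation}
Write $r=|x|$, $\hat x=x/r$ and $\jb{x}=(1+r^2)^{1/2}$, and let $L^{2,\delta}$ be the space with norm $\|\jb{x}^\delta f\|_{L^2(\R^n)}$. For $s=1$ the outgoing solution is selected by the Sommerfeld radiation condition: $u$ is $C^1$ outside some ball, and
\begin{equation}\label{SRC}
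\lim_{r\to\infty}r^{\frac{n-1}{2}}(\partial_ru-iku)=0\quad\text{uniformly in }\hat x.\tag{SRC}
\end{equation}
For sources that merely decay, one uses the generalized condition of Ikebe and Sait\=o \cite{IS}:
\begin{equation}\label{GSRC}
u\in H^1_{loc}(\R^n)\quad\text{and}\quad \nabla u-ik\hat xu\in L^{2,\sigma-1}\ \text{ for some }\sigma\in(\tfrac12,1).\tag{GSRC}
\end{equation}
Umeda \cite{Umeda} carried the second condition over to $s=1/2$. Zilberberg, Cakoni and Vogelius \cite{ZCV} then treated all $0<s<1$ for $n=1,2,3$. Their main result \cite[Theorems 3.12 and 3.14]{ZCV} concerns solutions with $u$ and $\FLs u$ in $L^{2,-\delta}$, where $1/2<\delta<1$. If $f\in L^{2,\delta}$ and $s\ge1/2$, exactly one such solution satisfies \eqref{GSRC}. If $f\in L^2$ has compact support and $s$ is arbitrary, exactly one satisfies \eqref{SRC}. In both cases the solution is obtained by limiting absorption. It is also the convolution of $f$ with the outgoing fundamental solution, which behaves at infinity like a multiple of the classical one \cite[Theorem 2.2]{ZCV}.

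From this they deduce that the equation for an inhomogeneous medium,
\begin{equation}\label{inh}
\FLs u-k^{2s}(1+q)u=f\quad\text{in }\R^n,
\end{equation}
with $q$ bounded and compactly supported and $f=k^{2s}qu^{inc}$, has a unique outgoing solution for all $k$ outside a discrete set \cite[Theorems 4.1 and 4.2]{ZCV}. Our purpose is to give a short proof of the results just listed, for every $n\geq1$.

In \cite{ZCV} the fundamental solution is computed and estimated separately for each dimension and for several ranges of $s$. The limiting absorption principle is taken from Ben-Artzi and Nemirovsky \cite{BN}, and \eqref{GSRC} is derived from weighted bounds for pseudodifferential operators. Other routes to the fundamental solution are known. Li and Li \cite{LL} use Fox $H$-functions. Erdo\u{g}an, Goldberg and Green \cite[Section 2]{EGG} cut the symbol into three pieces, when $2s<n$. They remove the Helmholtz pole from the middle piece, observing that what is left is holomorphic, and they integrate by parts in the other two. The papers \cite{HYZ,DGM,QXZ1,QXZ2} start from a form of Kato's formula \cite{Kato,MS},
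\begin{equation}\label{kato}
(\FLs-z^{2s})^{-1}=\frac{z^{2-2s}}{s}(-\Delta-z^2)^{-1}+\frac{\sin\pi s}{\pi}\int_0^\infty\frac{t^s\,(t-\Delta)^{-1}\,dt}{t^{2s}-2t^sz^{2s}\cos\pi s+z^{4s}} .
\end{equation}
The shortest treatment we know is that of Qiu, Xu and Zhao \cite[Lemmas 2.1 and 2.2]{QXZ1}, for $n=3$ and compactly supported sources. From \eqref{kato} they obtain bounds for the kernel and for the symbol of the last term. They prove uniqueness among solutions whose Fourier transform is integrable near the origin.

We subtract the same pole, but we neither compute the remainder nor cut it into pieces. We use only that it is holomorphic in a sector, and its size at $0$ and $\infty$, which can be read off from its definition. There are three steps.
\begin{enumerate}
\item The mean value property writes the remainder as a superposition of dilated test functions. This gives all the kernel bounds we need at once.
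\item The remainder is bounded on $L^2$. Since $L^{2,\delta}\subset L^2\subset L^{2,\delta-1}\subset L^{2,-\delta}$, it never has to be estimated in a weighted norm.
\item For uniqueness we divide one symbol by the other, as in \cite{ZCV,QXZ1}; see \cite{GMW,CLY} for earlier work on the homogeneous equation. We do so only away from $\xi=0$, so no estimate for the quotient is needed. The price is a polynomial, which is easily shown to vanish.
\end{enumerate}
The formula in the first step is in the spirit of those of Calder\'on \cite{Calderon} and Helffer and Sj\"ostrand \cite{HS}. The bound it yields is classical, and is usually proved from estimates on the derivatives of the symbol \cite[Chapter VI]{Stein}. No result on the fractional equation is quoted in our proofs. Besides textbook facts, we use only the theorems of Agmon and of Ikebe and Sait\=o for $-\Delta$, which \cite{ZCV} also uses.

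The sections are arranged as follows. Section \ref{s2} constructs the outgoing fundamental solution. Section \ref{s3} treats the resolvent and uniqueness, and ends with the main result, Theorem \ref{main}. Section \ref{s4} deals with \eqref{inh}. Two short arguments for the classical Helmholtz equation are placed in the Appendix.

\section{The Outgoing Fundamental Solution}\label{s2}
Throughout, $n\ge1$ and $0<s<1$. Functions are complex valued, powers are principal, and $\F^{-1}b(x)=(2\pi)^{-n}\int e^{ix\cdot\xi}b(\xi)\,d\xi$. Let
\[
S=\{w\in\C\setminus\{0\}:\ |\arg w|<\pi/6\}.
\]
For $k>0$ and small $\epsilon>0$, the number $k_\epsilon=(k^{2s}+i\epsilon)^{1/(2s)}$ lies in $S$ and has positive imaginary part. The outgoing fundamental solution is defined as the pointwise limit of $\F^{-1}[(|\xi|^{2s}-k_\epsilon^{2s})^{-1}]$ as $\epsilon\to0^+$.

We compare it with the classical kernel
\[
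\Phi_z(x)=\frac i4\Big(\frac{z}{2\pi|x|}\Big)^{\frac n2-1}H^{(1)}_{\frac n2-1}(z|x|),
\]
which is holomorphic in $z\in S$ and equals $\F^{-1}[(|\xi|^2-z^2)^{-1}]$ when $\Im z>0$. The standard expansions of the Hankel function \cite[\S\S10.7, 10.17]{DLMF} give
\begin{equation}\label{phi1}
|\Phi_z(x)|\le C\big(|x|^{1-n}+|x|^{\frac{1-n}{2}}\big)e^{-|x|\Im z},
\end{equation}
locally uniformly in $z\in S$. For $k>0$ they also give, as $|x|\to\infty$ with $y$ bounded,
\begin{equation}\label{phi2}
(\nabla_x-ik\hat x)\Phi_k(x-y)=O\big(|x|^{-\frac{n+1}{2}}\big).
\end{equation}

\subsection{Removing the Helmholtz pole}
For $z,w\in S$ define $c_z$ and $m_z(w)$ by
\begin{equation}\label{split}
\frac{1}{w^{2s}-z^{2s}}=\frac{c_z}{w^2-z^2}+m_z(w),\qquad c_z=\frac{z^{2-2s}}{s},
\end{equation}
and put $m_z(0)=(s^{-1}-1)z^{-2s}$.

\begin{lemma}\label{pole}
The function $m_z(w)$ extends holomorphically to $S\times S$. For all $w\in S$, and locally uniformly in $z\in S$,
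\[
|m_z(w)|\le C(1+|w|)^{-2s},\qquad |m_z(w)-m_z(0)|\le C|w|^{2s}.
\]
\end{lemma}
\begin{proof}
We have $m_z(w)=z^{-2s}h(w/z)$, where $|\arg(w/z)|<\pi/3$ and
\[
h(\zeta)=\frac1{\zeta^{2s}-1}-\frac1{s(\zeta^2-1)} .
\]
In the half plane $\Re\zeta>0$ each fraction has a single simple pole, at $\zeta=1$, with residue $1/(2s)$. So $h$ is holomorphic there, and bounded on compact subsets. By inspection, $h(\zeta)=O(|\zeta|^{-2s})$ at infinity and $h(\zeta)=s^{-1}-1+O(|\zeta|^{2s})$ at zero.
\end{proof}

\subsection{The kernel of a holomorphic symbol}
\begin{lemma}\label{kernel}
Let $g$ be holomorphic in $S$, with $|g(w)|\le A|w|^a$ for some $a>-n$. Then on $\R^n\setminus\{0\}$ the distribution $\F^{-1}[g(|\xi|)]$ is a $C^1$ function $K$, and
\[
|K(x)|+|x|\,|\nabla K(x)|\le C(n,a)\,A\,|x|^{-n-a}.
\]
If $a<0$, the distribution equals $K$ on all of $\R^n$.
\end{lemma}
\begin{proof}
Fix a smooth function $\eta(\zeta)$ on $\C$ that depends only on $|\zeta-1|$, has integral one, and is supported in the disc $|\zeta-1|<1/2$. This disc lies in $S$. By the mean value property, $g(t)$ is the area integral of $g(w)\,t^{-2}\eta(w/t)$ for each $t>0$. With $t=|\xi|$ and $w=\rho e^{i\theta}$, this reads
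\begin{equation}\label{mean}
g(|\xi|)=\int_{-\pi/6}^{\pi/6}\int_0^\infty g(\rho e^{i\theta})\,\psi_\theta\Big(\frac\xi\rho\Big)\frac{d\rho}{\rho}\,d\theta,\qquad
\psi_\theta(\xi)=\frac1{|\xi|^2}\,\eta\Big(\frac{e^{i\theta}}{|\xi|}\Big).
\end{equation}
The functions $\psi_\theta$ are supported in $2/3\le|\xi|\le2$, and each of their derivatives is bounded uniformly in $\theta$. Hence $\Psi_\theta=\F^{-1}\psi_\theta$ satisfies $|\Psi_\theta|+|\nabla\Psi_\theta|\le C_N(1+|x|)^{-N}$ for every $N$. For $x\ne0$ set
\begin{equation}\label{K}
K(x)=\int_{-\pi/6}^{\pi/6}\int_0^\infty g(\rho e^{i\theta})\,\Psi_\theta(\rho x)\,\rho^{n-1}\,d\rho\,d\theta .
\end{equation}
Take $N>n+a+1$. This integral ($j=0$) and the integral of the gradient ($j=1$) are dominated by
\[
CA\int_0^\infty\rho^{\,n+a+j-1}(1+\rho|x|)^{-N}d\rho=C'A\,|x|^{-n-a-j}.
\]
So $K$ is $C^1$ away from the origin and obeys the stated bound.

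It remains to identify $K$. Let $\phi$ be in the Schwartz space $\Sw$. With absolute values inside, the integral in \eqref{mean} is at most $CA|\xi|^a$, which is locally integrable. Fubini's theorem therefore gives
\[
\big\langle\F^{-1}[g(|\xi|)],\phi\big\rangle=\int_{-\pi/6}^{\pi/6}\int_0^\infty g(\rho e^{i\theta})\Big(\int_{\R^n}\Psi_\theta(\rho x)\phi(x)\,dx\Big)\rho^{n-1}\,d\rho\,d\theta .
\]
By the previous estimate, this equals $\int K\phi$ whenever $|x|^{-n-a}\phi$ is integrable. That holds if $\phi$ vanishes near the origin, and for every $\phi$ if $a<0$.
\end{proof}

For example, $g(w)=w^{2s}$ shows that the kernel of $\FLs$ is a compactly supported distribution plus a function that is $O(\jb{x}^{-n-2s})$. This gives the familiar bound
\begin{equation}\label{tail}
|\FLs\phi(x)|\le C_\phi\jb{x}^{-n-2s},\qquad\phi\in\Sw .
\end{equation}

\subsection{Behavior of the fundamental solution at infinity}
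For $z\in S$ let
\[
E_z=\F^{-1}[m_z(|\xi|)],\qquad G_z=c_z\Phi_z+E_z .
\]
By \eqref{split}, $G_z=\F^{-1}[(|\xi|^{2s}-z^{2s})^{-1}]$ when $\Im z>0$.

\begin{theorem}\label{green}
For $z\in S$, $E_z$ is an integrable function, of class $C^1$ away from the origin, and
\begin{equation}\label{E}
|E_z(x)|+|x|\,|\nabla E_z(x)|\le C\min\big(|x|^{s-n},\,|x|^{-n-2s}\big)
\end{equation}
locally uniformly in $z$. For $x\neq0$, $G_z(x)$ is holomorphic in $z\in S$. In particular, for $k>0$ the outgoing fundamental solution exists and equals $G_k=s^{-1}k^{2-2s}\Phi_k+E_k$. As $|x|\to\infty$ with $y$ bounded,
\begin{equation}\label{Grad}
(\nabla_x-ik\hat x)G_k(x-y)=O\big(|x|^{-\frac{n+1}{2}}\big),
\end{equation}
so $G_k$ satisfies \eqref{SRC}.
\end{theorem}
\begin{proof}
By Lemma \ref{pole} we may apply Lemma \ref{kernel} to $g=m_z$ with $a=-s$. Thus $E_z$ is the function \eqref{K}, and the first bound in \eqref{E} holds. We may also apply it to $g=m_z-m_z(0)$ with $a=2s$. Subtracting a constant changes the kernel only at the origin, so the second bound holds too. Together they give $E_z\in L^1$.

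For $g=m_z$ the integrand in \eqref{K} is holomorphic in $z$ and is dominated locally uniformly in $z$. So $E_z(x)$ and $G_z(x)$ are holomorphic in $z$, and $G_{k_\epsilon}(x)\to G_k(x)$. Finally, \eqref{Grad} follows from \eqref{phi2} and \eqref{E}, since $n+2s>(n+1)/2$.
\end{proof}

By \eqref{phi1} and \eqref{E}, for all small $\epsilon\ge0$,
\begin{equation}\label{M}
|G_{k_\epsilon}(x)|\le M(x):=C\,|x|^{s-n}\,\mathbf 1_{\{|x|<1\}}+C\jb{x}^{\frac{1-n}{2}} .
\end{equation}
With \eqref{tail} and dominated convergence, this shows that $(\FLs-k^{2s})G_k$ is the Dirac mass at the origin.

\begin{remark}
For $n\le3$, $G_k$ is the function computed in \cite[Section 2]{ZCV}, since it is defined by the same limit. Formula \eqref{K} with $g=m_k$ expresses its remainder by one absolutely convergent integral for all $n$ and $s$.
\end{remark}

\section{The Extended Resolvent and the Radiation Conditions}\label{s3}
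Let $H^{2s,-\delta}$ be the space of $u\in L^{2,-\delta}$ with $\FLs u\in L^{2,-\delta}$, equipped with the graph norm. In \cite{ZCV} it is also described as the completion of $H^{2s}(\R^n)$ in that norm. We do not need to know that the two descriptions agree, because the solution we construct fits both, and uniqueness is proved under a weaker assumption.

To state that assumption, let $\Sw_0$ be the space of functions whose Fourier transform lies in $C_c^\infty(\R^n\setminus\{0\})$. Every multiplier that is smooth away from the origin maps $\Sw_0$ into itself. Under either description, a solution $u\in H^{2s,-\delta}$ of \eqref{eq} therefore satisfies
\begin{equation}\label{weak}
\int_{\R^n}u\,(\FLs-k^{2s})\phi\,dx=\int_{\R^n}f\phi\,dx\qquad\text{for all }\phi\in\Sw_0 .
\end{equation}

\subsection{The resolvent in weighted spaces}
Write $R(\lambda)=(\FLs-\lambda)^{-1}$ and $\Gamma(z)=(-\Delta-z^2)^{-1}$. We use the following classical result.

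\begin{theorem}[{Agmon \cite[Theorem 4.1]{Agmon}, Ikebe and Sait\=o \cite[Theorem 1.4]{IS}}]\label{classical}
Let $k>0$ and $1/2<\delta<1$. As $z\to k$ with $\Im z>0$, $\Gamma(z)$ converges in the norm of $\mathcal B(L^{2,\delta},L^{2,-\delta})$ to an operator $\Gamma^+(k)$. For $f\in L^{2,\delta}$, the function $v=\Gamma^+(k)f$ lies in $H^2_{loc}$ and satisfies \eqref{GSRC} with $\sigma=\delta$.
\end{theorem}

In \cite{IS} the condition is written on $|x|>1$ with the extra term $\frac{n-1}{2|x|}\hat xv$. That term lies in $L^{2,\delta-1}$ there, because $v\in L^{2,-\delta}$ and $\delta<1$. For $n=1$ the condition is checked directly in the Appendix.

\begin{proposition}\label{lap}
Let $k>0$ and $1/2<\delta<1$. As $\epsilon\to0^+$, $R(k^{2s}+i\epsilon)$ converges in the norm of $\mathcal B(L^{2,\delta},H^{2s,-\delta})$ to
\[
R^+(k^{2s})=c_k\Gamma^+(k)+m_k(|D|),
\]
where $m_k(|D|)$ is the multiplier with symbol $m_k(|\xi|)$. For $f\in L^{2,\delta}$, the function $u=R^+(k^{2s})f$ solves \eqref{eq}. If $s\ge1/2$, it satisfies \eqref{GSRC} with $\sigma=\delta$.
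\end{proposition}
\begin{proof}
By \eqref{split}, $R(z^{2s})=c_z\Gamma(z)+m_z(|D|)$ for $z=k_\epsilon$. Lemma \ref{pole} and Cauchy's inequality in $z$ give $\sup_\xi|m_z(|\xi|)-m_k(|\xi|)|\le C|z-k|$ for $z$ near $k$. By Plancherel's theorem, $m_z(|D|)\to m_k(|D|)$ in $\mathcal B(L^2)$. Since $L^{2,\delta}\subset L^2\subset L^{2,-\delta}$, Theorem \ref{classical} gives convergence of $R(k^{2s}+i\epsilon)$ in $\mathcal B(L^{2,\delta},L^{2,-\delta})$.

The functions $u_\epsilon=R(k^{2s}+i\epsilon)f\in H^{2s}$ satisfy
\[
\FLs u_\epsilon=f+(k^{2s}+i\epsilon)u_\epsilon .
\]
So the convergence holds in the graph norm as well, and $u$ solves \eqref{eq} in the completion. It also solves \eqref{eq} in $\Sw'$. Indeed, $u_\epsilon\to u$ in $L^{2,-\delta'}$ for every $\delta'\in(1/2,\delta]$, and by \eqref{tail} we have $\FLs\Sw\subset L^{2,\delta'}$ when $\delta'<1/2+2s$.

If $s\ge1/2$, then $\jb{\xi}\,m_k(|\xi|)$ is bounded, so $m_k(|D|)f\in H^1(\R^n)$. Every function in $H^1(\R^n)$ satisfies \eqref{GSRC} with $\sigma=\delta$, because $L^2\subset L^{2,\delta-1}$. The term $c_k\Gamma^+(k)f$ satisfies it by Theorem \ref{classical}.
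\end{proof}

\subsection{Uniqueness under either radiation condition}
\begin{proposition}\label{unique}
Let $k>0$ and $1/2<\delta<1$, and let $u\in L^{2,-\delta}$ satisfy \eqref{weak} with $f=0$. If $u$ satisfies \eqref{SRC} or \eqref{GSRC}, then $u=0$.
\end{proposition}
\begin{proof}
The quotient $b(\xi)=(|\xi|^2-k^2)/(|\xi|^{2s}-k^{2s})$ equals $c_k+(|\xi|^2-k^2)m_k(|\xi|)$, so it is smooth for $\xi\ne0$. Replacing $\phi$ by $b(D)\phi$ in \eqref{weak}, we get $\int u\,(\Delta+k^2)\phi=0$ for all $\phi\in\Sw_0$. Thus the Fourier transform of $p=(\Delta+k^2)u$ is supported at the origin, and $p$ is a polynomial.

Take $\chi\in C_c^\infty$ with integral one. The polynomial $p*\chi$ has the same leading terms as $p$. It equals $u*(\Delta+k^2)\chi$, so it lies in $L^{2,-\delta}$. A nonzero polynomial of degree $d$ lies in $L^{2,-\delta}$ only if $d+n/2<\delta$. Hence $p=0$ if $n\ge2$, and $p$ is constant if $n=1$.

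If $n\ge2$, then $u$ is an entire solution of the classical Helmholtz equation, and either radiation condition forces $u=0$ (Lemma \ref{rellich}). If $n=1$, then $u=\alpha+\beta e^{ikx}+\gamma e^{-ikx}$, and
\[
\partial_ru-iku=\begin{cases}-ik(\alpha+2\gamma e^{-ikx}),&x>0,\\ -ik(\alpha+2\beta e^{ikx}),&x<0.\end{cases}
\]
On a half line, a nonzero periodic function neither tends to zero nor lies in $L^{2,\sigma-1}$ with $\sigma>1/2$. So $\alpha=\beta=\gamma=0$.
\end{proof}

\subsection{The resolvent as a volume integral}
We can now prove the main result. For $n\le3$, parts (i) and (ii) are Theorems 3.12 and 3.14 of \cite{ZCV}.

\begin{theorem}\label{main}
Let $n\ge1$, $0<s<1$, $k>0$, $1/2<\delta<1$ and $f\in L^{2,\delta}$. The integral
\[
u(x)=\int_{\R^n}G_k(x-y)f(y)\,dy
\]
converges absolutely for almost every $x$, and $u=R^+(k^{2s})f$. The function $u$ lies in $H^{2s,-\delta}$ and solves \eqref{eq}. Moreover:
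\begin{itemize}
\item[(i)] If $s\ge1/2$, then $u$ satisfies \eqref{GSRC} with $\sigma=\delta$, and it is the only solution in $H^{2s,-\delta}$ that satisfies \eqref{GSRC}.
\item[(ii)] If $f$ has compact support, then $u$ satisfies \eqref{SRC}, and it is the only solution in $H^{2s,-\delta}$ that does so.
\end{itemize}
\end{theorem}
\begin{proof}
The first term of the majorant $M$ in \eqref{M} lies in $L^1$. The second term and its translates lie in $L^{2,-\delta}$, because $\delta>1/2$. By the inequalities of Young and Cauchy--Schwarz, $M*|f|$ is finite almost everywhere. Dominated convergence then gives $G_{k_\epsilon}*f\to G_k*f$ almost everywhere. For $\epsilon>0$ we have $G_{k_\epsilon}\in L^1$ and $G_{k_\epsilon}*f=R(k^{2s}+i\epsilon)f$. Hence $u=R^+(k^{2s})f$, and Proposition \ref{lap} gives the equation and the radiation condition in (i).

If $f$ has compact support, we may differentiate under the integral for large $|x|$. By \eqref{Grad} we get $\nabla u-ik\hat xu=O(|x|^{-(n+1)/2})$, which implies \eqref{SRC}.

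In both cases, the difference of two solutions satisfies \eqref{weak} with $f=0$, together with the same radiation condition. It vanishes by Proposition \ref{unique}.
\end{proof}

\section{The Inhomogeneous Medium and the Lippmann--Schwinger Equation}\label{s4}
Let $q\in L^\infty(\R^n)$ be supported in a ball $D$ of diameter $d$, and let $B_d$ be the ball $|x|<d$. For $z\in S$ define $T_z$ on $L^2(D)$ by
\[
T_zv(x)=\int_DG_z(x-y)q(y)v(y)\,dy .
\]

\begin{theorem}\label{LS}
Let $1/2<\delta<1$, and let $f\in L^2(\R^n)$ have compact support.
\begin{itemize}
\item[(i)] For $k>0$, restriction to $D$ is a bijection from the solutions $u\in H^{2s,-\delta}$ of \eqref{inh} that satisfy \eqref{SRC} onto the solutions $v\in L^2(D)$ of
\begin{equation}\label{LSeq}
(I-k^{2s}T_k)v=(G_k*f)|_D .
\end{equation}
\item[(ii)] There is a set $\Lambda\subset(0,\infty)$, independent of $f$ and with no accumulation point in $[0,\infty)$, such that both problems have exactly one solution for every $k\in(0,\infty)\setminus\Lambda$.
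\end{itemize}
\end{theorem}
\begin{proof}
(i) If $u\in L^2_{loc}$, then $f+k^{2s}qu$ is a compactly supported $L^2$ function. By Theorem \ref{main}(ii), $u$ is a solution of \eqref{inh} and \eqref{SRC} in $H^{2s,-\delta}$ if and only if $u=G_k*(f+k^{2s}qu)$. Such a $u$ is determined by $u|_D$, which solves \eqref{LSeq}. Conversely, if $v$ solves \eqref{LSeq}, then $u=G_k*(f+k^{2s}qv)$ restricts to $v$, and so it is such a solution.

(ii) Young's inequality gives $\|T_z\|\le\|q\|_\infty\|G_z\|_{L^1(B_d)}$, and likewise for any other kernel. Approximating $G_z$ in $L^1(B_d)$ by bounded functions, we see that $T_z$ is a norm limit of Hilbert--Schmidt operators, hence compact. The function $G_z(x)$ is holomorphic in $z$, and on $B_d$ it is bounded by $C|x|^{s-n}$ locally uniformly in $z$. So $z\mapsto G_z$ is holomorphic with values in $L^1(B_d)$, and $T_z$ is holomorphic in $S$.

From $m_k(w)=k^{-2s}m_1(w/k)$ and $\Phi_k(x)=k^{n-2}\Phi_1(kx)$ we get $k^{2s}G_k(x)=k^nG_1(kx)$. Therefore
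\[
\|k^{2s}T_k\|\le\|q\|_\infty\|G_1\|_{L^1(B_{kd})}\to0\qquad\text{as }k\to0^+,
\]
and $I-k^{2s}T_k$ is invertible for all small $k>0$. By the analytic Fredholm theorem \cite[Theorem 8.26]{CK}, the points where $I-z^{2s}T_z$ is not invertible have no accumulation point in $S$. Let $\Lambda$ be the set of those that are real.
\end{proof}

For the scattering problem take $f=k^{2s}qu^{inc}$, so that $u$ is the scattered field. Then \eqref{LSeq} becomes $(I-k^{2s}T_k)(v+u^{inc})=u^{inc}$ in $D$, the Lippmann--Schwinger equation for the total field. This gives Theorems 4.1 and 4.2 of \cite{ZCV}.

\section{Appendix: Two Facts on the Classical Helmholtz Equation}
Both facts are well known. We include the arguments for completeness.

\subsection{Entire radiating solutions}
The following is Rellich's argument; compare \cite[Chapter 2]{CK}.

\begin{lemma}\label{rellich}
Let $n\geq 2$ and $k>0$. If $\Delta u+k^2u=0$ in $\R^n$ and $u$ satisfies \eqref{SRC} or \eqref{GSRC}, then $u=0$.
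\end{lemma}
\begin{proof}
The function $u$ is smooth by elliptic regularity. Put $I(r)=\int_{|x|=r}|\partial_ru-iku|^2$. Condition \eqref{SRC} gives $I(r)\to0$. Condition \eqref{GSRC} gives $\int_1^\infty r^{2\sigma-2}I(r)\,dr<\infty$, with $2\sigma-2>-1$. In either case $I(r_j)\to0$ for some sequence $r_j\to\infty$.

By Green's identity, $\int_{|x|=r}\bar u\,\partial_ru$ is real. Hence $I(r)=\int_{|x|=r}(|\partial_ru|^2+k^2|u|^2)$. For fixed $y$ and large $r$, Green's representation formula reads
\[
u(y)=\int_{|x|=r}\big(\Phi_k(x-y)\,\partial_ru(x)-u(x)\,\partial_r\Phi_k(x-y)\big)\,dS(x).
\]
By \eqref{phi1} and \eqref{phi2}, both kernels are bounded in $L^2(\{|x|=r\})$ as $r\to\infty$. So $|u(y)|\le C_yI(r_j)^{1/2}\to0$.
\end{proof}

\subsection{The generalized condition on the line}
For $n=1$ we have $\Phi_k(x)=\frac{i}{2k}e^{ik|x|}$ and $L^{2,\delta}\subset L^1$, so $v=\Gamma^+(k)f=\Phi_k*f$. For $x>0$,
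\[
v'(x)-ikv(x)=\int_x^\infty e^{ik(y-x)}f(y)\,dy .
\]
Hardy's inequality gives
\[
\int_0^\infty x^{2\delta-2}\Big(\int_x^\infty|f|\Big)^2dx\le\frac{4}{(2\delta-1)^2}\int_0^\infty x^{2\delta}|f|^2\,dx .
\]
The half line $x<0$ is treated in the same way. So $v$ satisfies \eqref{GSRC} with $\sigma=\delta$.

\begin{thebibliography}{99}
\bibitem{Agmon} S.~Agmon. Spectral properties of Schr\"odinger operators and scattering theory. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 2:151--218, 1975.

\bibitem{BN} M.~Ben-Artzi and J.~Nemirovsky. Remarks on relativistic Schr\"odinger operators and their extensions. \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.}, 67:29--39, 1997.

\bibitem{Calderon} A.~P. Calder\'on. Intermediate spaces and interpolation, the complex method. \emph{Studia Math.}, 24:113--190, 1964.

\bibitem{CLY} X.~Cheng, D.~Li, and W.~Yang. On the equivalence of classical Helmholtz equation and fractional Helmholtz equation with arbitrary order. arXiv:2203.12419, 2022.

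\bibitem{CK} D.~Colton and R.~Kress. \emph{Inverse Acoustic and Electromagnetic Scattering Theory}. Springer, fourth edition, 2019.

\bibitem{DGM} S.~Das, T.~Ghosh, and S.~Ma. Inverse scattering for the fractional Schr\"odinger equation. arXiv:2509.12685, 2025.

\bibitem{EGG} M.~B. Erdo\u{g}an, M.~Goldberg, and W.~R. Green. Dispersive estimates for fractional order Schr\"odinger operators. arXiv:2509.18002, 2025.

\bibitem{GSU} T.~Ghosh, M.~Salo, and G.~Uhlmann. The Calder\'on problem for the fractional Schr\"odinger equation. \emph{Anal. PDE}, 13:455--475, 2020.

\bibitem{GMW} V.~Guan, M.~Murugan, and J.~Wei. Helmholtz solutions for the fractional Laplacian and other related operators. \emph{Commun. Contemp. Math.}, 25:2250016, 2023.

\bibitem{HS} B.~Helffer and J.~Sj\"ostrand. \'Equation de Schr\"odinger avec champ magn\'etique et \'equation de Harper. In \emph{Schr\"odinger Operators}, Lecture Notes in Physics 345, pages 118--197. Springer, 1989.

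\bibitem{HKSW} E.~O. Hiltunen, J.~Kraisler, J.~C. Schotland, and M.~I. Weinstein. Nonlocal partial differential equations and quantum optics: bound states and resonances. \emph{SIAM J. Math. Anal.}, 56:3802--3831, 2024.

\bibitem{HYZ} S.~Huang, X.~Yao, and Q.~Zheng. Remarks on $L^p$-limiting absorption principle of Schr\"odinger operators and applications to spectral multiplier theorems. arXiv:1607.02752, 2016.

\bibitem{IS} T.~Ikebe and Y.~Sait\=o. Limiting absorption method and absolute continuity for the Schr\"odinger operator. \emph{J. Math. Kyoto Univ.}, 12:513--542, 1972.

\bibitem{Kato} T.~Kato. Note on fractional powers of linear operators. \emph{Proc. Japan Acad.}, 36:94--96, 1960.

\bibitem{LL} P.~Li and Z.~Li. An inverse random source problem for the fractional Helmholtz equation. arXiv:2602.19559, 2026.

\bibitem{MS} C.~Mart\'inez Carracedo and M.~Sanz Alix. \emph{The Theory of Fractional Powers of Operators}. North-Holland, 2001.

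\bibitem{DLMF} F.~W.~J. Olver, D.~W. Lozier, R.~F. Boisvert, and C.~W. Clark, editors. \emph{NIST Handbook of Mathematical Functions}. Cambridge University Press, 2010.

\bibitem{QXZ1} D.~Qiu, X.~Xu, and Y.~Zhao. Inverse source problem for the stochastic fractional Helmholtz equation in inhomogeneous media. arXiv:2610.41928, 2026.

\bibitem{QXZ2} D.~Qiu, X.~Xu, and Y.~Zhao. Increasing stability for the inverse potential problem of the fractional Helmholtz equation. arXiv:2611.04749, 2026.

\bibitem{Stein} E.~M. Stein. \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}. Princeton University Press, 1993.

\bibitem{Umeda} T.~Umeda. Radiation conditions and resolvent estimates for relativistic Schr\"odinger operators. \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.}, 63:277--296, 1995.

\bibitem{ZCV} D.~Zilberberg, F.~Cakoni, and M.~S. Vogelius. Limiting absorption principle and radiation condition for the fractional Helmholtz equation. arXiv:2602.18387, 2026.
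\end{thebibliography}

\end{document}
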